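\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}_q(R)}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the minimax rate for the quadratic functional of sparse correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several high-dimensional tests are calibrated by the sum of the squared correlations of a Gaussian vector. Fan, Rigollet and Wang showed that, when the correlations lie in an $\ell_q$ ball, a thresholded plug-in estimator of this sum is minimax optimal in a wide range of parameters. We give a short, self-contained proof of their upper and lower bounds. For the lower bound we hide one correlated pair in each of several independent blocks. Likelihood ratios of distinct pairs are uncorrelated, so the only divergence to be computed is a one-dimensional Gaussian integral. The argument also removes a truncation and a logarithmic loss from the known lower bound. It determines the minimax risk, up to universal constants, throughout the range in which that bound was stated.
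\end{abstract}

\section{Introduction}

The squared Frobenius norm of a covariance matrix governs the null variance of the two-sample statistics of Bai and Saranadasa (1996) and Chen and Qin (2010), and it has to be estimated before they can be used. For a correlation matrix $\Sigma=(\sigma_{ij})$, its unknown part is
\[
Q(\Sigma)=\sum_{i\ne j}\sigma_{ij}^2 .
\]

Minimax rates for quadratic functionals typically have an elbow, where a parametric term gives way to a nonparametric one [Bickel and Ritov (1988), Fan (1991)]. Sparse Gaussian sequences were treated by Cai and Low (2005), and nonasymptotically by Collier, Comminges and Tsybakov (2017). The corresponding result for correlation matrices is the main theorem of Fan, Rigollet and Wang (2015), hereafter FRW. It consists of an upper and a lower bound, their Theorems 3.1 and 3.2. For $n$ observations in dimension $p$ and $\sum_{i\neq j}|\sigma_{ij}|^q\le R$, these identify the rate
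\begin{equation}\label{psi}
\psi_{n,p}(q,R)=\frac{R^2}{n}\vee R^2\Big(\frac{\log p}{n}\Big)^{2-q}
\end{equation}
in a wide range of parameters. This note reproves both bounds. It does not treat the extension to $\ell_r$ functionals in the same paper.

The main simplification is in the lower bound, for which we know of no earlier proof other than that of FRW. They correlate one fixed coordinate, at level $a$, with a random set of $k$ others. To control this mixture they derive a determinant formula for the $\chi^2$ divergence, evaluate it by Sylvester's identity, and bound the overlap of two random sets by negative association. The integer $k$ is defined implicitly. Positive semidefiniteness requires $ka^2\le 1$, which truncates the resulting bound at a constant. The parametric term needs a separate Kullback--Leibler computation.

We place the $k$ correlations on disjoint pairs, one in each of $k$ blocks, and these steps are no longer needed. The matrices are automatically positive definite. The likelihood ratio is a product of independent averages of uncorrelated variables, so its second moment is immediate. The parameters are explicit, and one scalar integral serves for both terms of the rate. The upper bound is obtained entry by entry from the triangle inequality in $L^2$, with no study of the dependence between sample covariances.

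The ingredients have earlier sources. Bounding the second moment of a mixture is a classical method [Ingster and Suslina (2003)], and priors with one spike per block are standard in the sequence model [Johnstone (2019), Chapter 8]. A single hidden pair is the usual route to the detection limit $\sqrt{(\log p)/n}$; see Han, Chen and Liu (2017), Theorem 5, and the related argument of Cai, Liu and Xia (2013). Our passage from divergence to risk is a form of the inequality of Brown and Low (1996). From FRW we keep the use of repeated coordinates for the parametric term, and the expansion of $\hat\sigma_{ij}^2$ around $\sigma_{ij}$ for the upper bound. Their full proof of the upper bound is in a supplement that we have not seen, and we claim no new method for that half.

Section~\ref{sec:two} describes the two testing problems behind the two terms of the rate. Section~\ref{sec:main} states the results and proves the lower bound. The divergences are computed in Appendix~\ref{app:chi}, and the upper bound is proved in Appendix~\ref{app:ub}.

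\medskip
\noindent\textit{Notation}: Throughout, $n\ge1$ and $p\ge2$. We observe independent vectors $X_1,\dots,X_n\sim\mathcal N(0,\Sigma)$ in $\mathbb R^p$, with joint law $\PP_\Sigma$ and expectation $\E_\Sigma$. We write $\|W\|_r=(\E|W|^r)^{1/r}$, and $\chi^2(P',P)=\int(dP'/dP)^2\,dP-1$ for $P'\ll P$. By convention $0^0=0$. The letters $c$ and $C$ stand for positive universal constants, not always the same.

\section{Two testing problems}\label{sec:two}

In each problem below, $Q$ differs under two hypotheses that are hard to tell apart. In both, $0<a\le1/4$.

\subsection{Testing the correlation of repeated coordinates}\label{sec:rep}

Let $U,V$ be jointly Gaussian, each standard normal, with correlation $t$. Let $P_t^n$ be the law of $n$ independent copies of $(U,V)$. For an integer $1\le h\le p/2$, form a vector in $\mathbb R^p$ by writing $U$ $h$ times, then $V$ $h$ times, and then $p-2h$ further independent standard normal variables. Its correlation matrix $A_t$ satisfies
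\begin{equation}\label{QA}
Q(A_t)=2h(h-1)+2h^2t^2 .
\end{equation}
We test $t=b$ against $t=b+a$, where $0\le b\le1/2$. The likelihood ratio is that of the $n$ pairs $(U,V)$, whatever the value of $h$. Lemma~\ref{lem}(i) therefore gives
\begin{equation}\label{chi1}
1+\chi^2(\PP_{A_{b+a}},\PP_{A_b})=1+\chi^2(P^n_{b+a},P^n_b)\le e^{8na^2}.
\end{equation}

\subsection{Detecting hidden correlated pairs}\label{sec:pairs}

For an integer $1\le k\le p/2$, fix disjoint blocks $B_1,\dots,B_k\subset\{1,\dots,p\}$, each of size $m=\lfloor p/k\rfloor\ge2$. Choose one pair of coordinates in each block and give it correlation $a$. Set all other correlations to zero. Up to a permutation, the resulting matrix $\Sigma$ is a direct sum of $2\times2$ correlation matrices and an identity matrix. Hence it is a correlation matrix, and
\begin{equation}\label{QH}
\sum_{i\ne j}|\sigma_{ij}|^q=2ka^q,\qquad Q(\Sigma)=2ka^2 .
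\end{equation}
We test $\PP_{I_p}$ against the average $\bar\PP$ of $\PP_\Sigma$ over all choices of the $k$ pairs. By Lemma~\ref{lem}(ii),
\begin{equation}\label{chi2}
1+\chi^2(\bar\PP,\PP_{I_p})\le\exp\big(9k^3e^{8na^2}/p^2\big).
\end{equation}

\section{Optimal estimation of the quadratic functional}\label{sec:main}

For $q\in[0,2)$ and $R>0$, let $\F$ be the set of $p\times p$ positive semidefinite matrices with unit diagonal such that $\sum_{i\ne j}|\sigma_{ij}|^q\le R$. Let $\hat\sigma_{ij}$ be the entries of $n^{-1}\sum_{l=1}^nX_lX_l^\top$. FRW evaluate $Q$ at the thresholded matrix of Bickel and Levina (2008), which gives
\[
\hat Q_\tau=\sum_{i\ne j}\hat\sigma_{ij}^2\,\one\{|\hat\sigma_{ij}|>\tau\}.
\]

\begin{thm}\label{thm:ub}
Let $\gamma>8$ and $C_0\ge4$, and suppose that $\tau=2C_0\sqrt{\gamma(\log p)/n}$ is at most $1$. For all $q\in[0,2)$, $R>0$ and $\Sigma\in\F$,
\[
\E_\Sigma\big[(\hat Q_\tau-Q(\Sigma))^2\big]\le C_1\psi_{n,p}(q,R)+C_2\,\frac{p^{4-\gamma}}{n^2},
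\]
where $C_1$ depends only on $\gamma$ and $C_0$, and $C_2$ is universal.
\end{thm}

This contains Theorem 3.1 of FRW, whose remainder is the larger quantity $C_2p^{4-\gamma/2}$. The proof is in Appendix~\ref{app:ub}.

For the lower bound, consider the minimax risk over all measurable estimators,
\[
\mathcal M=\inf_{\hat Q}\sup_{\Sigma\in\F}\E_\Sigma\big[(\hat Q-Q(\Sigma))^2\big].
\]
Let $\rho$ be the largest absolute value that an off-diagonal entry can take in $\F$. Since each such entry occurs twice, $\rho=1$ if $R\ge2$, and $\rho=(R/2)^{1/q}$ if $R<2$ and $q>0$. In the remaining case, $q=0$ and $R<2$, we have $\rho=0$ and $\F=\{I_p\}$.

\begin{thm}\label{thm:lb}
Let $q\in[0,2)$ and $R>0$, and suppose that $\log p\le n$ and $R^2n^q\le p$. Then $\mathcal M\ge c\,\phi^*$ for a universal $c>0$, where
\begin{equation}\label{phistar}
\phi^*=R^2\rho^{2-2q}\Big(\rho^2\wedge\frac1n\Big)\ \vee\ R^2\Big(\rho^2\wedge\frac{\log p}{n}\Big)^{2-q}.
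\end{equation}
In particular, $\mathcal M\ge c\,\psi_{n,p}(q,R)$ if $R\ge2$.
\end{thm}

Theorem 3.2 of FRW follows by comparing rates.

\begin{cor}\label{cor}
Let $q\in[0,2)$ and $R>0$, with $\F\ne\{I_p\}$. If $2\log p<n$ and $R^2<(p-1)n^{-q}/2$, then
\begin{equation}\label{frw}
\mathcal M\ge C_3\left[\frac{R^2}{n}\vee\left\{R^2\Big(\frac{\log\big((p-1)/(R^2n^q)+1\big)}{2n}\Big)^{2-q}\wedge R^{4/q}\wedge1\right\}\right]
\end{equation}
with $C_3=c\rho^4>0$, which is universal for $R\ge2$. For the term in braces alone, the constant can be taken to depend only on $q$.
\end{cor}

Three comments relate these statements to the original ones.

\begin{enumerate}
\item FRW state \eqref{frw} for every $R>0$, but the qualifications made here for $R<2$ are necessary. If $\F=\{I_p\}$, then $\mathcal M=0$. In general $Q\le R\rho^{2-q}$ on $\F$, so the zero estimator shows that
\begin{equation}\label{zero}
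\mathcal M\le R^2\rho^{4-2q}.
\end{equation}
For fixed $n$, $p$ and $q$, this is $o(R^2/n)$ as $R\to0$. Thus $C_3$ cannot be uniform over small $R$.

\item For $R\ge2$ the remainder in Theorem~\ref{thm:ub} is absorbed by $\psi_{n,p}(q,R)$. Hence $\hat Q_\tau$, which uses neither $q$ nor $R$, is rate optimal whenever $\tau\le1$ and $4\le R^2\le pn^{-q}$. To match their bounds, FRW also assume $R^2<p^\alpha n^{-q}$ for some $\alpha<1$, and $R^{2/(2-q)}\log p\le n$. Neither condition is needed here.

\item Under the assumptions of Theorem~\ref{thm:lb}, we also have $\mathcal M\le C\phi^*$, so the bound is sharp for small $R$ as well. To see this, take $\gamma=9$ and $C_0=4$. If $\rho\le\tau$, use \eqref{zero}. If $\rho>\tau$, use \eqref{sum} below with $\beta=\rho$; here $\rho^2\ge(1\vee\log p)/n$, and the last term of \eqref{sum} is at most $1/n\le\tau^2\le R\tau^{2-q}$. The first case is the analogue of the degenerate zone of Collier, Comminges and Tsybakov (2017).
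\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We may assume $\rho>0$, so that $2\rho^q=R\wedge2$.

Let $\Sigma_0\in\F$. Let $\PP'$ be an average of finitely many laws $\PP_\Sigma$, each with $\Sigma\in\F$ and $Q(\Sigma)=Q(\Sigma_0)+\Delta$, and suppose that it has a density $L=d\PP'/d\PP_{\Sigma_0}$. If $\hat Q$ has maximal risk $r^2<\infty$ and $T=\hat Q-Q(\Sigma_0)$, then by Cauchy--Schwarz,
\begin{equation}\label{cs}
\Delta=\int(\Delta-T)\,d\PP'+\E_{\Sigma_0}[LT]\le r+r\sqrt{1+\chi^2(\PP',\PP_{\Sigma_0})}.
\end{equation}
So $\mathcal M\ge c\Delta^2$ whenever $\Delta\ge0$ and the divergence is bounded by a universal constant. We apply this to the two problems of Section~\ref{sec:two}.

\smallskip
\textit{First term.} In Section~\ref{sec:rep}, take
\[
h=1\vee\lfloor\sqrt R/2\rfloor,\qquad b=\rho/2,\qquad a=(\rho\wedge n^{-1/2})/4 .
\]
Then $2h\le2\vee\sqrt R\le p$. For $0<t\le\rho$, the matrix $A_t$ lies in $\F$: its sum $\sum_{i\ne j}|\sigma_{ij}|^q$ is $2t^q\le R$ if $h=1$, and at most $4h^2\le R$ otherwise. Also $h^2\ge R\rho^{-q}/16$, because $h\ge\sqrt R/4$ and $R\rho^{-q}=R\vee2$.

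Let $\Sigma_0=A_b$ and $\PP'=\PP_{A_{b+a}}$. The right side of \eqref{chi1} is at most $e^{1/2}$, and \eqref{QA} gives
\[
\Delta\ge4h^2ab\ge R\rho^{1-q}(\rho\wedge n^{-1/2})/32 .
\]
This yields the first term of \eqref{phistar}.

\smallskip
\textit{Second term.} In Section~\ref{sec:pairs}, take
\[
a=\rho\wedge\frac14\sqrt{\frac{\log p}{n}},\qquad K=\frac{R}{2a^q},\qquad k=\lfloor K\wedge\sqrt p\rfloor .
\]
Then $a\le1/4$, $K\ge1$ and $1\le k\le\lfloor\sqrt p\rfloor\le p/2$. If $a=\rho$, then $K=1$. Otherwise $a^{-2}\le16n/\log2\le24n$, so $K\le12Rn^{q/2}\le12\sqrt p$. In both cases $K/24\le k\le K$. By \eqref{QH}, all the matrices in the mixture lie in $\F$.

Let $\Sigma_0=I_p$ and $\PP'=\bar\PP$. Since $k\le\sqrt p$ and $e^{8na^2}\le\sqrt p$, the right side of \eqref{chi2} is at most $e^9$. Finally,
\[
\Delta=2ka^2\ge Ra^{2-q}/24 ,
\]
which yields the second term of \eqref{phistar}.
\end{proof}

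\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{thm:lb} applies, and the first term of $\phi^*$ is at least $\rho^4R^2/n$. If $\rho^2\ge(\log p)/n$, then $R^2n^q\ge4(n\rho^2)^q\ge4(\log 2)^q\ge1$. The logarithm in \eqref{frw} is then at most $\log p$, so the second term of $\phi^*$ dominates the braces. If $\rho^2<(\log p)/n$, then $0<\rho<1$, and that term equals $4\rho^4=4(R/2)^{4/q}$. The braces are at most $R^{4/q}\wedge1$, so both claims follow.
\end{proof}

\appendix

\section{A lemma on $\chi^2$ divergences}\label{app:chi}

\begin{lem}\label{lem}
Let $0<a\le1/4$. In the notation of Section~\ref{sec:two}:
\begin{enumerate}
\item[\textup{(i)}] $1+\chi^2(P^n_{b+a},P^n_b)\le e^{8na^2}$ for $0\le b\le1/2$;
\item[\textup{(ii)}] $1+\chi^2(\bar\PP,\PP_{I_p})\le\exp(9k^3e^{8na^2}/p^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $v>0$ and $|u|<1$, rescaling to $v=1$ gives
\[
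1+\chi^2\big(\mathcal N(0,(1+u)v),\mathcal N(0,v)\big)
=\frac{1}{(1+u)\sqrt{2\pi}}\int\exp\Big(-\frac{1-u}{1+u}\cdot\frac{x^2}{2}\Big)dx=\frac1{\sqrt{1-u^2}} .
\]
At correlation $t$, the variables $U+V$ and $U-V$ are independent, with variances $2(1\pm t)$. Moving $t$ from $b$ to $b+a$ multiplies these variances by $1+u_\pm$, where $|u_\pm|=a/(1\pm b)\le2a$. The quantity $1+\chi^2$ is multiplicative over independent components, so
\[
1+\chi^2(P^n_{b+a},P^n_b)\le(1-4a^2)^{-n}\le e^{8na^2}.
\]
The last step uses $(1-x)^{-1}\le e^{2x}$ on $[0,1/2]$.

(ii) Work under $\PP_{I_p}$. Let $Y_j\in\mathbb R^n$ collect the observations of coordinate $j$, so that $Y_1,\dots,Y_p$ are independent. For a pair $S=\{i,j\}$, put $L_S=(dP_a^n/dP_0^n)(Y_i,Y_j)$. Each of the two arguments has the same marginal law under $P_a^n$ as under $P_0^n$. Hence integrating out either argument of $L_S$ gives $1$.

If $S'\ne S$ is another pair, some argument of $L_S$ does not appear in $L_{S'}$. Integrating it out first gives $\E[L_SL_{S'}]=\E[L_{S'}]=1$. Thus the $L_S$ are uncorrelated with mean $1$, and by (i) their variances are at most $e^{8na^2}$.

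Each block contains $N=\binom m2\ge(m+1)^2/9\ge p^2/(9k^2)$ pairs, and
\[
\frac{d\bar\PP}{d\PP_{I_p}}=\prod_{l=1}^k\Big(\frac1N\sum_{S\subset B_l,\ |S|=2}L_S\Big).
\]
The factors are independent, so the second moment of the product is at most
\[
\big(1+e^{8na^2}/N\big)^k\le\exp\big(9k^3e^{8na^2}/p^2\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:ub}}\label{app:ub}

Let $\beta\in(0,1]$ bound the absolute values of the off-diagonal entries of $\Sigma$; the theorem needs only $\beta=1$. Fix $i\ne j$ and write
\[
s=\sigma_{ij},\qquad \xi=\hat\sigma_{ij}-s,\qquad D_{ij}=\hat\sigma_{ij}^2\one\{|\hat\sigma_{ij}|>\tau\}-s^2 .
\]

We first derive the usual concentration bounds for $\xi$. Let $(U,V)$ be a standard Gaussian pair with correlation $s$. Since $4UV=(U+V)^2-(U-V)^2$, the variable $UV-s$ has the law of the convex combination
\[
\frac{1+s}2(Z_1^2-1)+\frac{1-s}2(1-Z_2^2),
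\]
where $Z_1,Z_2$ are independent standard normal variables. For $|t|\le1/4$ we have $\E e^{t(Z_1^2-1)}=e^{-t}(1-2t)^{-1/2}\le e^{2t^2}$, and convexity gives $\E e^{t(UV-s)}\le e^{2t^2}$. Therefore $\E e^{nt|\xi|}\le2e^{2nt^2}$ for $0\le t\le1/4$. Taking first $t=1/(4\sqrt n)$, and then $t=\tau/8$ with Markov's inequality, we get
\begin{equation}\label{conc}
\|\xi\|_8\le C/\sqrt n,\qquad \PP_\Sigma(|\xi|>\tau/2)\le2e^{-n\tau^2/32}\le2p^{-2\gamma}.
\end{equation}

\textit{Case 1: $|s|\le\tau/2$.} If $|\hat\sigma_{ij}|>\tau$, then $|\xi|>\tau/2$ and $|\hat\sigma_{ij}|\le2|\xi|$. Hence $|D_{ij}|\le s^2+4\xi^2\one\{|\xi|>\tau/2\}$. By Cauchy--Schwarz and \eqref{conc},
\[
\|D_{ij}\|_2\le s^2+4\|\xi\|_8^2\,\PP_\Sigma(|\xi|>\tau/2)^{1/4}\le|s|^q\tau^{2-q}+Cp^{-\gamma/2}/n .
\]

\textit{Case 2: $|s|>\tau/2$.} Thresholding changes $\hat\sigma_{ij}^2$ by at most $\tau^2$, so $|D_{ij}|\le\tau^2+2|s\xi|+\xi^2$. We have $n^{-1/2}\le\tau<2|s|$. Also $|s|^{1-q}\le\beta^{1-q}+(\tau/2)^{1-q}$, because $x^{1-q}$ is monotone on $[\tau/2,\beta]$. With \eqref{conc}, this gives
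\[
\|D_{ij}\|_2\le C\Big(\tau^2+\frac{|s|}{\sqrt n}\Big)\le C|s|^q\Big(\frac{\beta^{1-q}}{\sqrt n}+\tau^{2-q}\Big).
\]

Summing over the fewer than $p^2$ off-diagonal entries,
\begin{equation}\label{sum}
\|\hat Q_\tau-Q(\Sigma)\|_2\le\sum_{i\ne j}\|D_{ij}\|_2\le C\Big(\frac{R\beta^{1-q}}{\sqrt n}+R\tau^{2-q}+\frac{p^{2-\gamma/2}}n\Big).
\end{equation}
Set $\beta=1$, square, and substitute $\tau^2=4C_0^2\gamma(\log p)/n$ to obtain the theorem. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Bai, Z. and Saranadasa, H. (1996). Effect of high dimension: By an example of a two sample problem. \emph{Statist. Sinica} \textbf{6} 311--329.

Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. \emph{Ann. Statist.} \textbf{36} 2577--2604.

Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: Sharp best order of convergence estimates. \emph{Sankhy\=a Ser. A} \textbf{50} 381--393.

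Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.} \textbf{24} 2524--2535.

Cai, T. T., Liu, W. and Xia, Y. (2013). Two-sample covariance matrix testing and support recovery in high-dimensional and sparse settings. \emph{J. Amer. Statist. Assoc.} \textbf{108} 265--277.

Cai, T. T. and Low, M. G. (2005). Nonquadratic estimators of a quadratic functional. \emph{Ann. Statist.} \textbf{33} 2930--2956.

Chen, S. X. and Qin, Y.-L. (2010). A two-sample test for high-dimensional data with applications to gene-set testing. \emph{Ann. Statist.} \textbf{38} 808--835.

Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. \emph{Ann. Statist.} \textbf{45} 923--958. arXiv:1502.00665.

Fan, J. (1991). On the estimation of quadratic functionals. \emph{Ann. Statist.} \textbf{19} 1273--1294.

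Fan, J., Rigollet, P. and Wang, W. (2015). Estimation of functionals of sparse covariance matrices. \emph{Ann. Statist.} \textbf{43} 2706--2737. arXiv:1408.5087.

Han, F., Chen, S. and Liu, H. (2017). Distribution-free tests of independence in high dimensions. \emph{Biometrika} \textbf{104} 813--828. arXiv:1410.4179.

Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, New York.

Johnstone, I. M. (2019). \emph{Gaussian Estimation: Sequence and Wavelet Models}. Book draft, Stanford University.

\endgroup
\end{document}
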